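\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\bff}{\boldsymbol f}\newcommand{\tf}{\tilde{\boldsymbol f}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\J}{\mathcal J}\newcommand{\cD}{\mathcal D}
\newcommand{\CH}{\mathsf{CH}}\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\sharpP}{\#\mathsf P}
\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

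\begin{document}
\title[Multiplier ideals in the counting hierarchy]{Multiplier ideals and jumping coefficients\\ in the counting hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplier ideals of polynomial ideals can be computed by Gr\"obner bases in the Weyl algebra, for which the general bounds are doubly exponential.
We show that membership in a multiplier ideal, jumping coefficients, log canonical thresholds, and Hilbert polynomials of multiplier ideals can all be computed in the counting hierarchy, a subclass of polynomial space.
This holds for arbitrary ideals with integer generators, even when these are given by straight-line programs.
The main tool is a closed formula, modulo a prime, for a projector onto a generating space of the multiplier ideal.
The Hilbert polynomial is $\sharpP$-hard, and finding the leading monomials of the generating space is $\PSPACE$-complete.
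\end{abstract}
\maketitle

\section{Introduction}

Multiplier ideals measure how much a polynomial must vanish to compensate for the singularities of a given ideal.
For $\bff=f_1,\dots,f_r\in\C[x_1,\dots,x_n]$ and a rational number $c\ge0$, the \emph{multiplier ideal} $\J(\bff^c)$ consists of the polynomials $g$ for which $|g|^2(\sum|f_i|^2)^{-c}$ is locally integrable.
The values of $c$ at which this ideal drops are the \emph{jumping coefficients} of $\bff$, and the first of them is the \emph{log canonical threshold} $\lct(\bff)$.
We write $\lct_0(\bff)$ for its local version at the origin.
Our reference for these notions, and for their description by log resolutions, is \cite{Laz}.

Building on Budur, Musta\c t\u a, and Saito \cite{BMS}, Shibuta \cite{Sh} gave an algorithm for $\J(\bff^c)$ by way of Bernstein--Sato polynomials.
Berkesch and Leykin \cite{BL} removed the primary decomposition from it, and implemented membership tests and the computation of jumping coefficients.
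Blanco \cite{Bl} extended this approach to Hodge ideals.
These algorithms use Gr\"obner bases in the Weyl algebra, where the general bounds are doubly exponential \cite{AL}.
The known bounds for resolution of singularities are much larger \cite{BGMW}.

In this paper we place these problems in the \emph{counting hierarchy}
\[
\CH=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots\ \subseteq\ \PSPACE\ \subseteq\ \mathsf{EXP}.
\]
The input consists of nonzero polynomials $f_1,\dots,f_r,g\in\Z[x_1,\dots,x_n]$, a bound $d\geq1$ for their degrees, and $c$.
We assume that $n\ge2$.
Numbers are written in binary, and polynomials are given by division-free straight-line programs, which covers the dense and sparse encodings.
If the input has length $L$, then \emph{exponential} means at most $2^{L^{O(1)}}$.
A function is computable in $\CH$ if each bit of its value is.
Let $\tf$ and $\tilde g$ be the homogenizations of $\bff$ and $g$ in degree $d$.

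\begin{theorem}\label{thm:main}
Each of the following can be done in $\CH$:
\begin{enumerate}
\item[(a)] deciding whether $g\in\J(\bff^c)$;
\item[(b)] deciding whether $c$ is a jumping coefficient of $\bff$, and computing $\lct(\bff)$;
\item[(c)] computing the Hilbert polynomial of the subscheme of $\PP^n$ defined by $\J(\tf^c)$;
\item[(d)] given also a prime $p$, outside a set of exponential cardinality, computing the reductions modulo $p$ of a set of generators of $\J(\bff^c)$.
\end{enumerate}
Moreover, $\lct_0(\bff)$ can be computed in randomized polynomial time with a $\sharpP$ oracle.
\end{theorem}

For comparison, membership in an arbitrary ideal is $\mathsf{EXPSPACE}$-hard \cite{MM}, and the Hilbert polynomial of an arbitrary projective scheme is $\PSPACE$-hard \cite{BuL}.
The case $g=1$, $c=n$ of (a) is Hilbert's Nullstellensatz, which Andrews, Garg, and Schost \cite{AGS} placed in $\CH$; see \cite{AGOS,BSTW} for other geometric problems in this class.

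The next result limits further improvement. Put $W_e(c)=H^0(\PP^n,\J(\tf^c)(e))$.
For $e\ge(\lfloor c\rfloor+1)d$, this space of forms generates $\J(\bff^c)$ after setting $x_0=1$.

\begin{theorem}\label{thm:limits}
Problem \textup{(c)} is $\sharpP$-hard.
Given $e\ge(\lfloor c\rfloor+1)d$, the reduced echelon basis of $W_e(c)$ for the lexicographic order can be computed in polynomial space.
Deciding whether a given monomial is one of its leading monomials is $\PSPACE$-complete.
\end{theorem}

Thus this canonical set of generators cannot be computed in $\CH$ unless $\CH=\PSPACE$.
We do not know whether some other set of generators over $\Q$ can be, nor the exact level of $\CH$ needed for (a)--(d).
The algorithms have not been implemented.

We encode $\bff$ by one hypersurface and move it in a pencil.
The multiplier ideal then appears in the growth of periods, in the manner of Varchenko \cite{Va} and Budur and Saito \cite{BS}.
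This reduces the problem to linear algebra of exponential size, which gives polynomial space.
To do better we must avoid computing ranks and kernels, and we use Frobenius to write down a projector onto $W_e(c)$ modulo $p$.
That Frobenius detects multiplier ideals for large $p$ is a theorem of Hara and Yoshida \cite{HY}, with estimates in \cite{MZ,Mu}.
We use Dwork's Frobenius structure, with an expansion as in Beukers and Vlasenko \cite{BV}.
Its behavior at a singular fiber was exploited by Lauder \cite{La} and by Kedlaya and Tuitman \cite{KT}.
The new ingredients are the projector and its evaluation in $\CH$.

\subsection*{Outline}
Section~\ref{sec:pencils} describes multiplier ideals through the cohomology of a pencil.
Section~\ref{sec:frob} constructs the projector.
The algorithms and the proof of Theorem~\ref{thm:main} are in Section~\ref{sec:alg}.
The examples in Section~\ref{sec:ex} give the lower bounds of Theorem~\ref{thm:limits}.

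\section{Pencils of hypersurfaces}\label{sec:pencils}

Let $S=\Z[x_0,\dots,x_n]$. Fix $D\ge n+1$, and set $e=D-n-1$ and $S^{(m)}=S_{mD-n-1}$, so that $S^{(1)}=S_e$.
A subscript $K$ denotes extension of scalars to $K$.
For nonzero forms $F,G$ of degree $D$, put
\[
F_t=F+tG,\qquad P_i=\partial_iF_t,\qquad \cD_i=\partial_i-P_i .
\]
We assume that the resultant $R(t)$ of $P_0,\dots,P_n$ is nonzero, and denote its lowest nonzero coefficient by $\delta$.

\subsection{Normal forms}
Let $K$ be a Noetherian coefficient ring for $F_t$ in which $R$ is invertible.
We recall from \cite{SS} that the $P_i$ form a regular sequence, and that the Grothendieck residue $\rho\colon S_K\to K$ vanishes on $\langle P\rangle$ and outside degree $(n+1)(D-2)$.
Write $P_i(x)-P_i(z)=\sum_ja_{ij}(x_j-z_j)$ using divided differences, and let $B(x,z)=\det(a_{ij})$ be the Bezoutian. Then
\[
\pi(h)=\rho_z\bigl(B(x,z)h(z)\bigr)
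\]
is congruent to $h$ modulo $\langle P\rangle$.
Hence $\pi$ is a degree-preserving projector with kernel $\langle P\rangle$.
It is the identity on $S_K^{(1)}$ and zero on $S_K^{(m)}$ for $m>n$.
These constructions commute with change of $K$.

Let $H_K$ be the quotient of $\bigoplus_{m\ge1}S_K^{(m)}$ by the elements $\cD_ia$ with $\deg a\equiv-n\pmod D$, and write $[h]$ for the class of $h$.
Each class $\xi$ has a unique representative
\[
\NF(\xi)=h_1+\dots+h_n,\qquad h_m\in\pi(S_K^{(m)}).
\]
Indeed, $[P_ia]=[\partial_ia]$ gives existence by lowering degrees.
The $\cD_i$ commute and all syzygies of the $P_i$ are Koszul, so the leading form of any relation lies in $\langle P\rangle$. This gives uniqueness.
When $K$ carries the derivation $\partial_t$, put $\nabla[h]=[\partial_th-Gh]$ and $\theta=t\nabla$.

If $\Q\subseteq K$, Euler's identity gives $[hF_t]=m[h]$ for $h\in S_K^{(m)}$. The rule
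\begin{equation}\label{eq:rational}
[h]\longleftrightarrow (m-1)!\,h/F_t^m
\end{equation}
then identifies $H_K$ with the degree $-n-1$ part of $S_K[1/F_t]$ modulo partial derivatives in $x$, and $\nabla$ with $\partial_t$.

\subsection{The $V$-filtration}
Let $F,G$ have complex coefficients, and let $\Omega$ be the standard projective volume form.
By Griffiths \cite{Gr}, multiplying \eqref{eq:rational} by $\Omega$ and taking residues identifies $(H,\nabla)$ with the primitive middle cohomology of $X_t=\{F_t=0\}$ and its Gauss--Manin connection.
The space $S_\C^{(1)}$ corresponds to the holomorphic $(n-1)$-forms. The rank is at most $D^n$.

This connection is regular at $t=0$, with quasi-unipotent monodromy.
For $\alpha\in\Q$, let $V^\alpha\subset H_{\C((t))}$ be the unique $\theta$-stable $\C[[t]]$-lattice such that the eigenvalues of $\theta$ on $V^\alpha/tV^\alpha$ lie in $[\alpha,\alpha+1)$.
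Then $tV^\alpha=V^{\alpha+1}$, and $\theta-\alpha$ is nilpotent on $V^\alpha/V^{>\alpha}$.
We call $\alpha$ an \emph{exponent} if this quotient is nonzero.
The same definitions apply to any regular connection with rational exponents, and horizontal maps preserve $V$.
The monodromy is defined over $\Q$, and Euler's function satisfies $\varphi(q)\ge\sqrt{q/2}$. Hence
\begin{equation}\label{eq:denom}
\text{every exponent has denominator at most }2D^{2n}.
\end{equation}

We need two facts from Hodge theory.
First, Schmid's estimates \cite[Theorem~6.6]{Sch} imply that a meromorphic section $\xi\in V^\alpha\setminus V^{>\alpha}$ has Hodge norm $|t|^{\alpha+o(1)}$ as $t\to0$.
Second, by Carlson and Griffiths \cite{CG}, the cup product of $h\in S^{(m)}$ and $h'\in S^{(m')}$ is
\begin{equation}\label{eq:cup}
\langle[h],[h']\rangle=
\begin{cases}0&\text{if }m+m'\le n,\\ \kappa_m\,\rho(hh')&\text{if }m+m'=n+1,\end{cases}
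\end{equation}
with constants $\kappa_m\ne0$.
Since the cup product is horizontal, $\langle V^\alpha,V^\beta\rangle$ has order at least $\alpha+\beta$ in $t$.

\begin{definition}
We say that $G$ is \emph{transverse} to $F$ if the following open conditions hold.
\begin{enumerate}
\item[(i)] On some log resolution of $F$, the pullback of $\{G=0\}$ is smooth, and has normal crossings and no common component with the union of the exceptional divisor and the pullback of $\{F=0\}$.
\item[(ii)] For some $\epsilon>0$, the form $F+tG_1$ defines a smooth hypersurface whenever $0<|t|<\epsilon$ and $\|G_1-G\|<\epsilon$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transverse}
A general form $G=\sum_{i,j}w_{ij}x_i^{D-1}x_j$ is transverse to $F$.
\end{lemma}
\begin{proof}
Bertini's theorem gives (i).
Regard gradients as sections of $\mathcal E=\mathcal O_{\PP^n}(D-1)^{n+1}$.
The closure in $\mathcal E\times\mathbb A^1$ of the graphs of $-t^{-1}\operatorname{grad}F$ has a fiber $\Gamma$ over $t=0$ of dimension at most $n$.
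The gradients of the $x_i^{D-1}x_j$ generate $\mathcal E$, which has rank $n+1$. So the graph of a general $\operatorname{grad}G$ misses $\Gamma$.
If (ii) failed, a limit of singular points would give a point of this graph in $\Gamma$.
\end{proof}

\subsection{Equations for multiplier ideals}
For rational $0\le\gamma<1$, let
\[
W_F(\gamma)=H^0(\PP^n,\J(F^\gamma)(e))\subseteq S_\C^{(1)}.
\]

\begin{proposition}\label{prop:V}
Suppose that $G$ is transverse to $F$.
\begin{enumerate}
\item[(a)] A form $g\in S_\C^{(1)}$ lies in $W_F(\gamma)$ if and only if $[g]\in V^{>\gamma-1}$.
\item[(b)] If $h\in S_\C^{(m)}$, then $[h]\in V^{>-m}$.
\item[(c)] If $\xi\in V^0$ and $\NF(\xi)=\sum h_m$, then $h_m$ has a pole of order at most $(n+1)(n-m)$ at $t=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\gamma>0$ and $g\neq0$. Fubini's theorem for the map $t=-F/G$ gives, up to a positive constant,
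\[
\int_{|t|<\epsilon}\frac{\|[g]\|^2}{|t|^{2\gamma}}\,|dt|^2=\int_{|F|<\epsilon|G|}\frac{|g\,\Omega|^2}{|F|^{2\gamma}|G|^{2-2\gamma}}.
\]
By (i), $\J(F^\gamma G^{1-\gamma})=\J(F^\gamma)$, so the integral is finite for $g\in W_F(\gamma)$.
Conversely, finiteness puts $g$ in $\J(F^\gamma)$ on $\{G\ne0\}$.
By (i), this set meets the center of every divisor that imposes a condition on $g$, so $g\in W_F(\gamma)$.

Now let $[g]\in V^\alpha\setminus V^{>\alpha}$.
The left side is finite for $\gamma<\alpha+1$ and infinite for $\gamma>\alpha+1$.
Membership in $W_F(\gamma)$ persists when $\gamma$ increases slightly, so it fails at $\gamma=\alpha+1$ too.
The case $\gamma=0$ follows by taking $\gamma$ small.

(b) We may assume that $h=gh'_1\cdots h'_{m-1}$, with $g\in S_\C^{(1)}$ and $\deg h'_i=D$.
The form $G+\sum s_ih'_i$ is transverse to $F$ for small $s$.
By (ii), the periods of $[g]$ for the corresponding pencils are series in $t^\alpha(\log t)^j$ with coefficients holomorphic in $s$.
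By (a), only terms with $\alpha>-1$ occur.
Applying $\partial_{s_1}\cdots\partial_{s_{m-1}}$ at $s=0$ gives the periods of $(-t)^{m-1}[h]$, which therefore lies in $V^{>-1}$.

(c) We show by descending induction that $\xi_m=[h_1+\dots+h_m]\in V^{-n(n-m)}$, starting from $\xi_n=\xi$.
Assume this for $m$. For $h'\in S^{(n+1-m)}$, part (b) and \eqref{eq:cup} show that $\rho(h_mh')$ has order greater than $-n(n-m)-(n+1-m)$, hence at least $-(n+1)(n-m)$.
Since $h_m=\rho_z(Bh_m)$ and $B$ is polynomial in $t$, the same bound holds for $h_m$.
By (b) again, $[h_m]\in V^{-n(n-m+1)}$, which proves the claim for $m-1$.
\end{proof}

Let $b_\gamma(s)=\prod(qs-a)^{D^n}$, the product being over the reduced fractions $a/q$ with $1\le q\le2D^{2n}$ and $\gamma-1<a/q<n^2+n$. Define
\[
T_\gamma(\xi)=\NF\bigl(b_\gamma(\theta)\xi\bigr)\bmod t^n,
\]
where ``mod $t^n$'' deletes the terms of order at least $n$.

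\begin{cor}\label{cor:T}
If $G$ is transverse to $F$, then $\ker T_\gamma=V^{>\gamma-1}$. In particular, the kernel of $g\mapsto T_\gamma[g]$ on $S_\C^{(1)}$ is $W_F(\gamma)$.
\end{cor}
\begin{proof}
If $\xi\in V^{>\gamma-1}$, then $b_\gamma(\theta)\xi\in V^{n^2+n}$ by \eqref{eq:denom}, so $T_\gamma(\xi)=0$ by Proposition~\ref{prop:V}(c).
If $T_\gamma(\xi)=0$, then $b_\gamma(\theta)\xi\in V^{>0}$ by Proposition~\ref{prop:V}(b).
As $b_\gamma(\theta)$ is invertible on $V^\alpha/V^{>\alpha}$ for $\alpha\le\gamma-1$, this forces $\xi\in V^{>\gamma-1}$.
\end{proof}

\section{Frobenius projectors}\label{sec:frob}

In this section $F,G$ have integer coefficients, $G$ is transverse to $F$, and $p>D$ is a prime that does not divide $\delta$.
If $W$ is a space of forms defined over $\Q$, then $\overline W$ denotes the reduction of $W\cap S$ modulo $p$. It has the same dimension as $W$.

\subsection{Definitions}
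Write $x^{p-1}=(x_0\cdots x_n)^{p-1}$.
Let $\phi$ be the substitution $x_i\mapsto x_i^p$.
Let $\psi$ send $x^{p-1}\phi(x^\beta)$ to $x^\beta$ and all other monomials to $0$.
Both maps are linear over the coefficients, including $t$, and $\psi(\phi(h)a)=h\psi(a)$.
Define $F'$ and $E\in S[t]$ by
\[
F'=F+t^pG,\qquad \phi(F')=F_t^p+pE .
\]
For $g\in S^{(1)}_{\F_p}$, define forms $h_{m,i}\in S^{(m)}_{\F_p}$ by taking a normal form over $\F_p((t))$:
\begin{equation}\label{eq:xi}
\NF\Bigl[-\sum_{j=0}^{n-1}\frac{E^j}{j!}\,\phi(g)\,x^{p-1}\Bigr]=\sum_{m=1}^n\sum_{i\in\Z}h_{m,i}\,t^{-i}.
\end{equation}
For $0\le k<p-n^2$, set
\begin{equation}\label{eq:Pi}
\Pi_k(g)=\sum_{m=1}^n\ \sum_{i=0}^{p-m-k}(m-1)!\binom{p-m}{i}\,\psi\bigl(h_{m,i}F^{p-m-i}G^i\bigr).
\end{equation}
This is a linear endomorphism of $S^{(1)}_{\F_p}$. Its image lies in $I_k=\psi\bigl(F^kS^{(p-k)}_{\F_p}\bigr)$.

\begin{theorem}\label{thm:proj}
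\textup{(a)} The map $\Pi_k$ is the identity on $\overline{W_F((k+n^2)/p)}$.

\textup{(b)} If $\gamma\le k/p$, then $T_\gamma[g]=0$ over $\F_p$ for every $g\in I_k$.
\end{theorem}

\subsection{The Frobenius structure}
Let $A=\Z_p[[t]][1/t]$, and let $\hat A$ be its $p$-adic completion, a discrete valuation ring.
The ring $A$ is a principal ideal domain in which $R$ is a unit, so $H_A$ is free.
Let $H'$ be the pullback of $H$ under $t\mapsto t^p$. It is the module attached to $F'$, and we write its classes as $[h]'$.
Embedding $\Q_p$ in $\C$, we may use the results of Section~\ref{sec:pencils} over $\Q_p((t))$. The uniqueness of $V$ gives
\begin{equation}\label{eq:pull}
H'_A=\bigoplus_{i=0}^{p-1}t^i\otimes H_A,\qquad V^\alpha H'=\bigoplus_{i=0}^{p-1}t^i\otimes V^{(\alpha-i)/p}H .
\end{equation}
In this subsection, implied constants may depend on $F$, $G$, and $p$.

Inverting $F_t$ or $\phi(F')$ gives the same ring after $p$-adic completion. Thus $\psi$ extends by the rule $\psi(a/\phi(F')^l)=\psi(a)/F'^l$. With $l=\lceil m/p\rceil$, the binomial series gives
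\begin{equation}\label{eq:Psi}
\psi\Bigl(\frac h{F_t^m}\Bigr)=\sum_{j\ge0}\binom{l+j-1}{j}p^j\,\frac{\psi(hF_t^{pl-m}E^j)}{F'^{\,l+j}} .
\end{equation}
Since $v_p((M-1)!)\le M/2$, any series $\sum_jp^ja_j/F'^{\,l+j}$ of degree $-n-1$ with $a_j\in S_{\hat A}$ converges in $H'_{\hat A}[1/p]$ under \eqref{eq:rational}.
Its sum depends only on the element it represents, because the partial sums of two such expansions differ by terms $p^ja/F'^{\,j+O(1)}$.
The map $\psi$ commutes with $\partial_t$, and $\psi(\partial_ia)=p\,\partial_i\psi(x_i^{p-1}a)$.
Hence \eqref{eq:Psi} defines a horizontal $\hat A$-linear map
\[
\Psi\colon H_{\hat A}[1/p]\to H'_{\hat A}[1/p].
\]
Since $p$ divides $p^j/j!$ for $j\ge1$, we have $\Psi(H_{\hat A})\subseteq H'_{\hat A}$ and
\begin{equation}\label{eq:cartier}
\Psi[h]\equiv(m-1)!\,[\psi(hF_t^{p-m})]'\pmod p\qquad(h\in S_{\hat A}^{(m)},\ m\le p).
\end{equation}

The next three lemmas are versions of familiar facts: Mazur's divisibility theorem, bounds on denominators in the reduction of poles \cite{AKR}, and the transfer principle of Dwork and Christol \cite{Ke,KT}.
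We prove them in the form we need.

\begin{lemma}\label{lem:inverse}
The map $\Psi$ has an inverse $\Phi$, and $\Phi(p^{n-1}H'_{\hat A})\subseteq H_{\hat A}$.
For $g\in S^{(1)}$, the class $\Phi[g]'$ lies in $H_{\hat A}$ and reduces modulo $p$ to the class in \eqref{eq:xi}.
\end{lemma}
\begin{proof}
Let $\tilde H$ be the $\hat A$-span of the classes $p^{m-1}[h]'$ with $h\in S^{(m)}$ and $m\le n$. It contains $p^{n-1}H'_{\hat A}$. For such an $h$, put
\[
\xi_h=\sum_{j=0}^{n-m}\binom{-m}{j}p^{m+j-1}\frac{E^j\phi(h)x^{p-1}}{F_t^{p(m+j)}} .
\]
This class lies in $H_{\hat A}$ because $v_p((p(m+j)-1)!)=m+j-1$.
The sum over all $j\ge0$ equals $p^{m-1}x^{p-1}\phi(h/F'^m)$, which $\psi$ sends to $p^{m-1}h/F'^m$.
By \eqref{eq:Psi}, the omitted terms contribute a series $\sum_{i\ge n}p^ia_i/F'^{\,i+1}$.
Since $v_p(p^i/i!)\ge n$ for $i\ge n$, its class lies in $p^nH'_{\hat A}\subseteq p\tilde H$. Thus
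\[
\Psi(\xi_h)\equiv p^{m-1}[h]'/(m-1)!\pmod{p\tilde H}.
\]
By Nakayama's lemma, $\Psi(H_{\hat A})\supseteq\tilde H$.
The ranks of $H$ and $H'$ agree, so $\Psi$ is invertible and $\Phi(\tilde H)\subseteq H_{\hat A}$.
It follows that $\Phi[g]'\equiv\xi_g\pmod p$.
Finally, $(p(j+1)-1)!/p^j\equiv(-1)^{j+1}j!\pmod p$ by Wilson's theorem, so $\xi_g$ reduces to the class in \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $Q_l\in\Q_p[s]$ have degree $O(l)$ and satisfy $\sup_{\Z_p}|Q_l|\le p^{o(l)}$ as $l\to\infty$.
Then $Q_l(\theta)$ has operator norm at most $p^{o(l)}$ on $\Hom(H_{\hat A},H'_{\hat A})[1/p]$.
\end{lemma}
\begin{proof}
Let $\nu(M)\ge0$ be least such that all classes $h/F_t^M$ with $h\in S^{(M)}$ lie in $p^{-\nu(M)}H_{\hat A}$.
The same bound holds for $F'$ by pullback. We have $\nu(M)\le M/2$.
By \eqref{eq:Psi} and Lemma~\ref{lem:inverse},
\[
\nu(M)\le n-1+\max_{j\ge0}\bigl(\nu(\lceil M/p\rceil+j)-j\bigr).
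\]
So a bound $\nu(M)\le\kappa M+O(1)$ with $\kappa\le1$ improves to $\kappa M/p+O(1)$. Therefore $\nu(M)=o(M)$.

The operator $\partial_t^j/j!$ preserves integral coefficients and raises pole orders along $F_t$ or $F'$ by at most $j$.
Hence $\nabla^j/j!$ has norm at most $p^{o(j)}$ on $H$ and $H'$.
The same holds on $\Hom$, where
\[
\frac{\nabla^j}{j!}(\lambda)=\sum_{i=0}^j\frac{\nabla^i}{i!}\circ\lambda\circ\frac{(-\nabla)^{j-i}}{(j-i)!}.
\]
Now $\binom\theta j=t^j\nabla^j/j!$, and the coefficients of $Q_l$ in the basis $\binom sj$ are bounded by $\sup_{\Z_p}|Q_l|$.
\end{proof}

\begin{lemma}\label{lem:transfer}
The maps $\Psi$ and $\Phi$ are defined over $A[1/p]$ and preserve $V$.
\end{lemma}
\begin{proof}
Fix bases over $A$.
Each step of the reduction to normal form raises the pole order in $t$ by a bounded amount: it suffices to divide by the $P_i$ in degrees up to $(n+1)(D-2)+1$, and to take monomial multiples of these identities in higher degrees.
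By \eqref{eq:Psi}, the matrix of $\Psi$ therefore has poles of order $O(i)$ modulo $p^i$.
Truncating it, we find $\epsilon>0$ and matrices $\Psi_l$ over $A$ such that, for large $l$,
\[
\Psi_l\in V^{-l}\Hom(H,H')\quad\text{and}\quad\|\Psi-\Psi_l\|\le p^{-\epsilon l}.
\]
Let $Q_l(s)=\prod_\beta(1-s/\beta)^{D^{2n}}$, where $\beta$ runs over the exponents of $\Hom(H,H')$ in $[-l,0)$.
This is a product of a bounded number of factors
\[
\prod_{i=0}^{l-1}\frac{s+i-\beta}{i-\beta},\qquad\beta\in[-1,0)\cap\Q .
\]
Let $s\in\Z_p$. If $\beta\notin\Z_p$, such a factor is a unit.
Otherwise its numerator is divisible by $l!$.
Its denominator has valuation at most $v_p(l!)+O(\log l)$, since $p^j$ divides at most $\lfloor l/p^j\rfloor+1$ of the numbers $i-\beta$, and none of them unless $p^j=O(l)$.
So Lemma~\ref{lem:growth} applies.

Since $\theta\Psi=0$, we have $Q_l(\theta)\Psi=\Psi$, and thus $\Psi=\lim Q_l(\theta)\Psi_l$.
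Each $Q_l(\theta)\Psi_l$ lies in $V^0$, so its pole order is bounded independently of $l$.
Hence $\Psi$ has finite pole order, and is defined over $A$.

By horizontality, $\det\Psi$ divides its own derivative in $A[1/p]$.
By Weierstrass preparation it is therefore a unit, so $\Phi$ is defined over $A[1/p]$.
Both maps are now horizontal over $\Q_p((t))$, and so they preserve $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
(a) Let $g\in W_F((k+n^2)/p)\cap S$.
By Proposition~\ref{prop:V}(a) and \eqref{eq:pull}, $[g]'\in V^{k+n^2-p}$.
Since $A[1/p]\cap\hat A=A$, Lemmas~\ref{lem:inverse} and~\ref{lem:transfer} give $\Phi[g]'\in H_A\cap V^{k+n^2-p}$.
Its normal form $\sum h_m$ reduces to \eqref{eq:xi}.
By Proposition~\ref{prop:V}(c), the pole order of $h_m$ is at most
\[
p-k-n^2+(n+1)(n-m)\le p-m-k .
\]
So the upper limit in \eqref{eq:Pi} discards nothing, and $\Pi_k(g)$ is the coefficient of $t^0$ in $\sum_m(m-1)!\,\psi(h_mF_t^{p-m})$ modulo $p$.
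By \eqref{eq:cartier} and $\Psi\Phi=1$, this sum is congruent to $g$.

(b) Let $m=p-k$, $h\in S^{(m)}$, and $g=\psi(hF^k)$.
By Proposition~\ref{prop:V}(b) and Lemma~\ref{lem:transfer}, $\Psi[h]\in H'_A\cap V^{>-m}$.
Its component $\eta$ in the summand $i=0$ of \eqref{eq:pull} lies in $H_A\cap V^{>k/p-1}$.
Corollary~\ref{cor:T} gives $T_\gamma(\eta)=0$.
Since $\psi(hF_t^k)$ has degree less than $p$ in $t$, \eqref{eq:cartier} gives $\eta\equiv(m-1)!\,[g]\pmod p$.
The claim follows because $T_\gamma$ commutes with reduction modulo $p$.
\end{proof}

\section{Multiplier ideals via Frobenius projectors}\label{sec:alg}

\subsection{Computing normal forms}
A family of integer polynomials, indexed by binary strings, is \emph{definable} if its members have polynomially many variables, exponential degree and bit length, and coefficients computable in $\CH$.
Polynomials given by straight-line programs are definable, by \cite{ABKM} and Kronecker substitution.

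Iterated addition, iterated multiplication, and division with remainder of integers have uniform threshold circuits of constant depth and polynomial size \cite{HAB}.
As in \cite{Bu,AGS}, it follows that definability is preserved by sums and products of exponentially many terms, extraction of coefficients, and reduction modulo an integer.
We allow fractions by keeping a definable common denominator.
Definability is then also preserved by:
\begin{itemize}
\item inverses, logarithms, and exponentials of power series, to exponential order;
\item determinants of polynomial size;
\item products of polynomially many matrices of exponential size, since each entry is a single sum over paths.
\end{itemize}
Any bounded number of these operations may be composed.

For the resultant, the next lemma follows the idea of \cite{AGS}, which combines Poisson's formula with a homotopy.

\begin{lemma}\label{lem:res}
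Let $Q_0,\dots,Q_n\in S[t]$ be definable forms of degree $a$ in $x$, with resultant $R_Q\ne0$ and residue $\rho_Q$.
Then $R_Q$ and the polynomials $R_Q\,\rho_Q(x^\beta)\in\Z[t]$ are definable.
\end{lemma}
\begin{proof}
Both are integer polynomials of degree at most $(n+1)a^n$ in the coefficients of the $Q_i$; see \cite{CDS} for the residue.
Put $Q_i^z=x_i^a+z(Q_i-x_i^a)$.
It suffices to expand both quantities for $Q^z$ at $z=0$ to this order, and then set $z=1$.
Expand each $1/Q_i^z$ as a geometric series in $z$.
For small $z$, the residue is an integral over the unit torus, so $\rho_{Q^z}(x^\beta)$ is the coefficient of $(x_0\cdots x_n)^{-1}$ in $x^\beta/(Q_0^z\cdots Q_n^z)$.

Poisson's formula gives $R_{Q^z}=\prod_{l=0}^n\prod_\zeta Q_l^z(\zeta)^{a^l}$.
Here $\zeta$ runs, with multiplicity, over the zeros of $Q^z_{l+1},\dots,Q^z_n$ on the affine space $x_0=\dots=x_{l-1}=0$, $x_l=1$.
For small $z$, these zeros lie in its open unit polydisc.
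Hence $\sum_\zeta\log Q_l^z(\zeta)$ is the coefficient of $(x_{l+1}\cdots x_n)^{-1}$ in the restriction of
\[
\log(Q_l^z)\,\det(\partial_jQ_i^z)_{i,j>l}\big/(Q^z_{l+1}\cdots Q^z_n).
\]
Exponentiating gives $R_{Q^z}$. These formulas compose a bounded number of the operations above.
\end{proof}

The polynomial in \eqref{eq:xi} has exponential degree, so we cannot reduce it one degree at a time.
The following algorithm uses only polynomially many linear maps.

\begin{algorithm}\label{alg:NF}
$\NF[h]=\operatorname{normalForm}(F,G,p,h)$

\noindent\textbf{Input:} definable $F,G\in S_D$, a prime $p>D$ with $R\not\equiv0\pmod p$, and a definable $h\in\bigoplus_mS^{(m)}_{\F_p[t]}$.

\noindent\textbf{Output:} the normal form of $[h]$ over $\F_p(t)$, which is definable.
\begin{enumerate}
\item Let $\rho^{[p]}$ be the residue for $P_0^p,\dots,P_n^p$, and let $B_m$ be the part of $B(x,z)$ of degree $mD-n-1$ in $x$.
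\item For $1\le m\le n$, set $\Lambda_m(a)=\rho^{[p]}_z\bigl(B_m(x,z)\cdot(\cD_0^{p-1}\cdots\cD_n^{p-1}a)(z)\bigr)$.
\item Return $\sum_{m=1}^n\Lambda_m(1-\Lambda_{m+1})\cdots(1-\Lambda_n)h$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
Jacobson's formula gives $\cD_i^p=\partial_i^p-P_i^p-\partial_i^p(F_t)=-P_i^p$ in characteristic $p$.
Hence $\Lambda_m\cD_i=0$, and $\Lambda_m(a)$ depends only on $[a]$.
Let $a\in S^{(m')}$. The part of highest degree of $\cD_0^{p-1}\cdots\cD_n^{p-1}a$ is $(P_0\cdots P_n)^{p-1}a$.
After multiplication by $B_m$, its degree in $z$ exceeds the degree in which $\rho^{[p]}$ is supported by $(m'-m)D$.
So $\Lambda_m(a)=0$ if $m'<m$.
If $m'=m$, the transformation law for residues gives $\Lambda_m(a)=\pi(a)$.
Now let $\NF[h]=\sum h_m$.
By descending induction, $(1-\Lambda_{m+1})\cdots(1-\Lambda_n)h$ has class $[h_1+\dots+h_m]$, and $\Lambda_m$ sends it to $h_m$.

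Over $\Q$ we have $\cD_i=\exp(F_t)\,\partial_i\exp(-F_t)$. Thus $\cD_i^{p-1}a$ is the coefficient of $y^{p-1}$ in
\[
a(x+y\mathbf e_i)\sum_{l=0}^{p-1}\frac{(p-1)!}{l!}\bigl(F_t(x)-F_t(x+y\mathbf e_i)\bigr)^l,
\]
where $\mathbf e_i$ is the $i$-th unit vector.
With Lemma~\ref{lem:res}, this shows that each summand of the output is obtained from a product of polynomially many definable matrices.
\end{proof}

\subsection{From ideals to pencils}\label{sub:ideals}
Fix integers $N>c$ and $e\ge Nd$, both of exponential size, and put $D=e+n+1$ and $\gamma=c/N$. Let
\begin{equation}\label{eq:FG}
F=\Bigl(\sum_{j=0}^nu_jx_j^{D-Nd}\Bigr)\prod_{i=1}^N\Bigl(\sum_{j=1}^r\sum_{l=0}^nv_{jl}\,i^l\tilde f_j\Bigr),\qquad G=\sum_{i,j}w_{ij}x_i^{D-1}x_j .
\end{equation}
There are polynomially many parameters $\bu=(u,v,w)$.
Call $\bu$ \emph{general} if $G$ is transverse to $F$ and $\J(F^{c'/N})=\J(\tf^{c'})$ for all $0\le c'<N$.

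On a log resolution on which $\tf$ defines the divisor $Z$, the pullback of $F$ is $NZ+M_0+\dots+M_N$, where the $M_i$ belong to base-point-free linear systems.
By Vandermonde's determinant, any $n+1$ of the $M_i$ vary independently.
For $(u,v)$ in a dense Zariski open set, Bertini's theorem therefore shows that $\sum M_i$ is reduced, and has normal crossings and no common component with $Z$ and the exceptional divisor.
This gives the equality of multiplier ideals.
Choosing $w$ afterwards by Lemma~\ref{lem:transverse}, we see that general points are Zariski dense, and that every residue class modulo an integer contains a general integer point.
For general $\bu$ we have $W_F(\gamma)=W_e(c)$.

By Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{Laz}, the sheaf $\J(\tf^{c'})(e)$ is globally generated and has no higher cohomology for $c'<N$.
Applying Proposition~\ref{prop:V}(a) and \eqref{eq:denom} with $e=Nd$, we find that
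\begin{equation}\label{eq:M}
M=2(Nd+n+1)^{2n}
\end{equation}
bounds both the number and the denominators of the jumping coefficients of $\tf$ below $N$.

Now treat $\bu$ as indeterminates, so that $\delta\in\Z[\bu]$.
Let $T$ be the matrix of $g\mapsto T_\gamma[g]$ on $S_e$. Its entries lie in $\Z[\bu,1/\delta]$.
By Corollary~\ref{cor:T} and density, its kernel over $\Q(\bu)$ is spanned by $W_e(c)\cap S$.

\begin{lemma}\label{lem:size}
The polynomial $\delta$, the matrix $T$, and the reduced echelon basis of $W_e(c)$ can be computed in polynomial space.
In particular, they have exponential degree and bit length.
\end{lemma}
\begin{proof}
The resultant is a quotient of two Macaulay determinants.
Over $\Q(\bu,t)$, the residue $\rho$ is determined by linear equations: it vanishes on $\langle P\rangle$ and takes the value $(D-1)^{n+1}$ on $\det(\partial_jP_i)$. This gives $\pi$.
The class $b_\gamma(\theta)[g]$ is represented by the definable polynomial $h=b_\gamma(t\partial_t-tG)g$; indeed, $\binom\theta j[g]=[(-tG)^jg]/j!$.
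Its normal form is obtained by solving
\[
h=\sum_{m=1}^n\pi(h_m)+\sum_i\cD_ia_i,\qquad\deg_xa_i<\deg_xh .
\]
The entries of $T$ are Laurent coefficients of this normal form, and the echelon basis is that of $\ker T$.

This is a bounded number of stages of linear algebra and power series division.
Each involves objects of exponential size, degree, and bit length, in polynomially many variables.
Kronecker substitution reduces the determinants to integer determinants of exponential bit length.
Determinants, ranks, and solutions of linear systems are computable in polylogarithmic space \cite{BCP,Mul}, which here is polynomial space.
\end{proof}

\begin{algorithm}\label{alg:proj}
$\Pi=\operatorname{multiplierProjector}(\bff,c,N,e,p,\bu)$

\noindent\textbf{Input:} $\bff,c,N,e$ as above, a prime $p>D$, and $\bu$ with entries in $\{0,\dots,p-1\}$.

\noindent\textbf{Output:} a definable endomorphism of $S_e\otimes\F_p$.
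\begin{enumerate}
\item Form $F$ and $G$ by \eqref{eq:FG}. If $R\equiv0\pmod p$, return $0$.
\item For each monomial $g\in S_e$, compute \eqref{eq:xi} by Algorithm~\ref{alg:NF}.
\item Return the matrix of the map $\Pi_k$ in \eqref{eq:Pi}, with $k=\lceil pc/N\rceil$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:correct}
There are an exponential bound $p_0$ and a nonzero $\Theta\in\Z[\bu]$, of exponential degree and bit length, with the following property.
If $p>p_0$ and $p\nmid\Theta(\bu)$, then Algorithm~\ref{alg:proj} returns a projector onto $\overline{W_e(c)}=I_k$.
\end{proposition}
\begin{proof}
Let $\Theta$ be $\delta$ times the numerator of a nonzero minor of $T$ of maximal size, taking the empty minor to be $1$.
Its size is exponential by Lemma~\ref{lem:size}.
If $p\nmid\Theta(\bu)$, then $T(\bu)$ has the same rank modulo $p$ as $T$, so its kernel modulo $p$ is $\overline{W_e(c)}$.
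The maps $\Pi_k$ depend only on $\bu$ modulo $p^2$, so we may assume that $\bu$ is general.

Let $q$ be the denominator of $\gamma$, and put $p_0=2D^{2n}(n^2+1)q$.
By \eqref{eq:denom}, we have $(k+n^2)/p<1$ and $W_F((k+n^2)/p)=W_F(\gamma)=W_e(c)$.
By Theorem~\ref{thm:proj}, $\Pi_k$ is the identity on $\overline{W_e(c)}$, and $\operatorname{im}\Pi_k\subseteq I_k\subseteq\overline{W_e(c)}$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonzero integer of exponential bit length has only exponentially many prime factors.
Choose a random prime $p$ with a sufficiently large polynomial number of bits, and then choose $\bu$ at random.
By the Schwartz--Zippel lemma, Proposition~\ref{prop:correct} applies except with exponentially small probability.
By Lemma~\ref{lem:size}, $W_e(c)$ has an integer basis and integer equations of exponential bit length.
So a fixed form of exponential bit length outside $W_e(c)$ remains outside $\overline{W_e(c)}$, with the same kind of exception.
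A majority vote over the random choices costs one level of $\CH$.

We use the following observation. Suppose that a form $h$ lies in $\J(\tf^{c'})$ for all $c'<\xi$, and in $\J(\tf^\xi)$ on $\{x_0\ne0\}$. Then $x_0h$ lies in $\J(\tf^\xi)$ on all of $\PP^n$.
Indeed, each divisor on a log resolution imposes a strict inequality on the order of $h$.
The first hypothesis gives the corresponding weak inequality.
The factor $x_0$ makes it strict for divisors over $\{x_0=0\}$, and the second hypothesis covers the others.

(a) Take $e=Nd+M$, with $M$ as in \eqref{eq:M}.
Applying the observation at each jumping coefficient shows that $g\in\J(\bff^c)$ if and only if $h=x_0^{e-d}\tilde g$ lies in $W_e(c)$.
We test whether $\Pi h=h$.

(b) Let $c>0$ have denominator $q$, and put $c^-=c-1/(qM)$.
There is no jumping coefficient of $\tf$ in $(c^-,c)$.
By global generation and the observation, $c$ is a jumping coefficient of $\bff$ if and only if $x_0W_e(c^-)\not\subseteq W_{e+1}(c)$.
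If $\Pi^-$ and $\Pi$ are the projectors for $W_e(c^-)$ and $W_{e+1}(c)$, we test whether $(1-\Pi)\,x_0\,\Pi^-\ne0$.
The threshold is infinite or at most $n$, and its denominator is bounded by \eqref{eq:M} with $N=n+1$.
So it is found by binary search, using (a) with $g=1$.

(c) For $e\ge Nd$, the Hilbert polynomial takes the value $\binom{e+n}n-\dim W_e(c)$.
Since $p>\binom{e+n}n$, the trace of $\Pi$ determines $\dim W_e(c)$.
We interpolate from $n+1$ values of $e$.

(d) For all but exponentially many $p$, Proposition~\ref{prop:correct} applies to more than half of the points $\bu$.
List the columns of $\Pi$ for all $\bu$, and replace by zero those that are not fixed by a majority of these matrices.
The resulting definable family spans $\overline{W_e(c)}$.
Any lifts of its members to $W_e(c)\cap S$ span $W_e(c)$, and so generate $\J(\bff^c)$ after setting $x_0=1$.

For the last assertion, binary search reduces the problem to deciding whether $\lct_0(\bff)>c$, where $c\le n$.
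This holds if and only if some form in $W_e(c)$ contains the monomial $x_0^e$.
Take $N=3n$ and $e=Nd$. Then $f=F(1,x_1,\dots,x_n)$ has a straight-line program of polynomial size, and $kD<p(e+1)$.
With high probability, the condition is equivalent to the same condition on $\overline{W_e(c)}=I_k$.
By the definition of $\psi$, the latter says that $f^k\bmod p$ has a term with all exponents less than $p$.
Let $U$ be the sum of these terms. Orthogonality of characters gives
\[
U(z)=(-1)^n\sum_{y\in(\F_{p^3}^\times)^n}f(y)^k\prod_{i=1}^n(1-z_i/y_i)^{p-1}.
\]
We test whether $U\ne0$ by evaluating it at a random $z\in\F_{p^3}^n$.
Each summand is computable in polynomial time, so each of the three coordinates of $U(z)$ over $\F_p$ is the value of a $\sharpP$ function modulo $p$.
\end{proof}

\section{Examples}\label{sec:ex}

Together with Lemma~\ref{lem:size}, the first two examples prove Theorem~\ref{thm:limits}.

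\begin{example}\label{ex:sat}
Let $\chi$ be a Boolean formula in 3-conjunctive normal form, and let $Z\subseteq\{0,1\}^n$ be its set of solutions.
Let $\bff$ consist of all $x_i^2-x_i$ and $x_i^3-x_i^2$, together with the cubic that expresses each clause. Take $d=3$.
Then $\tf$ defines the reduced scheme $Z$ in $\PP^n$.
The ideal $\mathfrak m$ of a point satisfies $\J(\mathfrak m^n)=\mathfrak m$, so $\J(\tf^n)$ is the ideal sheaf of $Z$.
The Hilbert polynomial is the constant $|Z|$, and computing it is $\sharpP$-hard.
\end{example}

\begin{example}
Keep the notation of Example~\ref{ex:sat}, and order monomials lexicographically with $x_1>\dots>x_n>x_0$.
For $\beta\in\{0,1\}^n$, let $\mathsf Q_i$ be $\forall$ if $\beta_i=1$ and $\exists$ if $\beta_i=0$.
By the lex game of Felszeghy, R\'ath, and R\'onyai \cite{FRR}, $x^\beta$ is a standard monomial for the ideal of $Z$ if and only if the quantified Boolean formula
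\[
\mathsf Q_nx_n\cdots\mathsf Q_1x_1\ \chi(x_1,\dots,x_n)
\]
is true. All standard monomials are squarefree, and so have degree at most $n$.
Hence, for $e\ge n$, the formula is false exactly when $x^\beta x_0^{e-|\beta|}$ is a leading monomial of $W_e(n)$.
Deciding this is therefore $\PSPACE$-hard, already for cubic generators.
\end{example}

\begin{example}
If $f\in\Z[x_1]$ vanishes at the origin, then $\lct_0(f)=1/\operatorname{ord}_0f$.
So the local threshold computes the order of vanishing, and by reversal the degree, of a polynomial given by a straight-line program.
The best bound we know for the degree problem is $\mathsf{coRP}^{\mathsf{PP}}$, due to Koiran and Perifel \cite{KP}.
Up to allowing two-sided error, the last assertion of Theorem~\ref{thm:main} extends this bound from one polynomial in one variable to arbitrary ideals.
\end{example}

\end{document}
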